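\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\BB}{\dot{\mathrm{B}}^{\beta}_{p,q}}
\newcommand{\FF}{\dot{\mathrm{F}}^{\beta}_{p,q}}
\newcommand{\ZZ}{\mathrm{Z}^{p,q,r}_{\beta}}
\newcommand{\TT}{\mathrm{T}^{p,q,r}_{\beta}}
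\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title[Measures characterizing Besov spaces]{The measures whose Whitney averages characterize homogeneous Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auscher, Bechtel and Haardt characterized $\BB$ by Whitney averages of the extension $\Phi_s*f$. We take these averages with respect to an arbitrary measure and determine exactly when the norm equivalence holds, for all $0<p,q,r\le\infty$ and every Schwartz kernel with the usual vanishing moments. The criterion is a uniqueness property of the weak limits of the measure under translations and dilations. For quasi-analytic kernels and measures of dimension greater than $d$ it becomes an explicit Tauberian condition, and both restrictions are sharp. In particular, the Gauss--Weierstrass extension may be restricted to a set if and only if the set is hyperbolically thick.
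\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper determines which parts of the upper half-space $\HH=(0,\infty)\times\IR^d$ suffice to compute a homogeneous Besov norm. Descriptions of the Besov spaces $\BB$ and the Triebel--Lizorkin spaces $\FF$ through the extension $\Phi_s*f(y)$ are due to Triebel \cite{Tr2}, Bui, Paluszy\'nski and Taibleson \cite{BPT}, and Ullrich \cite{U}. Bui and Candy \cite{BC} admit kernels of Poisson type.

Auscher, Bechtel and Haardt added a description by Whitney averages. Let $\Phi$ be a Schwartz function whose moments of order less than $m$ vanish, where $m>\beta$, and whose Fourier transform has no zero on some annulus $\{\eps/2<|\xi|<\eps\}$. Their main theorem \cite[Thm.~2.2]{ABH} states that, for all $0<p,q,r\le\infty$,
\begin{equation}\label{eq:ABH}
 f\in\BB\quad\Longleftrightarrow\quad\Phi_s*f\in\ZZ ,
\end{equation}
with equivalent quasi-norms. The quasi-norm of $\ZZ$ takes the $L^r$-average over the Whitney box $W(t,x)=(t/2,t)\times B(x,t)$, multiplies it by $t^{-\beta}$, and then applies $L^p$ in $x$ and $L^q(\mathrm{d}t/t)$ in $t$. A tent space $\TT$ plays the same role for $\FF$ \cite[Thm.~2.4]{ABH}.

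The later work of Haardt \cite{H} on $\dot{\mathrm F}^\beta_{\infty,q}$ and of Bai, Guo and Xu \cite{BGX} on matrix weights also uses the extension on all of each Whitney box. On the other hand, coorbit theory \cite{FG} shows that its values on a sufficiently fine net are enough. Both are sufficient conditions in the following problem.

\begin{itemize}
\item \textit{For which measures $\mu$ on $\HH$ do the Whitney averages with respect to $\mu$ give an equivalent quasi-norm on $\BB$?}
\end{itemize}

Theorem~\ref{thm:main} solves this problem for all parameters and all kernels with the above moment condition. The measure must be uniformly bounded on Whitney boxes when $r<\infty$, and no weak limit of its translates and dilates may be carried by the zero set of the extension of a \emph{balanced} distribution. Balanced means that, on all large balls and up to logarithms, the Littlewood--Paley block of frequency one controls the other blocks as in $\dot{\mathrm B}^\beta_{p,\infty}$. It follows that the answer does not depend on $q$ or on $r<\infty$.

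Theorem~\ref{thm:scale} treats all parameters at once, and there the test functions can be taken from H\"older--Zygmund spaces. That theorem also covers $\FF$, and it gives \eqref{eq:ABH} for $\mu$ with no a priori assumption on $f\in\cS'$. It contains both theorems of \cite{ABH} quoted above. A second question is then natural.

\begin{itemize}
\item \textit{When can the criterion be read off from the geometry of $\mu$?}
\end{itemize}

Theorem~\ref{thm:geom} gives an explicit necessary and sufficient condition for quasi-analytic kernels and measures of dimension greater than $d$. For example, if $\beta<0$ and $r<\infty$, then
\[
 \|f\|_{\BB}\simeq\|\ind_E\,e^{s^2\Delta}f\|_{\ZZ}\quad\text{on }\BB
\]
if and only if $E$ fills a fixed proportion of every hyperbolic ball of some fixed radius. Neither hypothesis of Theorem~\ref{thm:geom} can be relaxed. For a compactly supported mollifier, the cone $\{|y|\le s\}$ may be deleted from $\HH$ if and only if $d/p-d-\beta\notin\IN_0$ (Proposition~\ref{prop:sharp}). Thus the general answer depends on $p$ and $\beta$.

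For a general measure and one fixed choice of parameters, our necessary and sufficient condition concerns the norm equivalence on $\BB$. In that generality we prove only sufficient conditions for $\FF$ and for the statement on all of $\cS'$.

\subsection{Relation to sampling theory}
The use of weak limits in sampling goes back to Beurling \cite{Be}. The closest result to Theorem~\ref{thm:main} that we know is Luecking's description of the sampling measures for Bergman spaces on the disc \cite{L2}. Ascensi \cite{As} treated the Gabor transform, and Gr\"ochenig, Ortega-Cerd\`a and Romero \cite{GOR} treated Gabor frames. Thick sets appear in \cite{LS} for band-limited functions and in \cite{L1} for Bergman spaces. Speckbacher \cite{Sp} bounds the gaps of sampling measures for certain special wavelets.

A general kernel has neither the holomorphic structure nor the M\"obius invariance available in \cite{L2}. Also, the affine group has exponential growth, and the independence of $p$ known for Gabor frames fails. The class of balanced distributions is designed for this situation.

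\subsection{Roadmap and methods}

\subsubsection*{Characterization of Besov spaces}
In Section~\ref{sec:besov} we divide points into good and bad ones and use compactness at the good points, as in \cite{L2}. Here the bad points are controlled by the Besicovitch covering theorem, applied to the measures $|f_j|^p\dd x$. For the converse we truncate a balanced distribution in space and in scale. This step is modelled on Shnol's argument for generalized eigenfunctions \cite{Sh} and on Sj\"ostrand's use of slowly varying cut-offs \cite{Sj}.

\subsubsection*{The full scale}
In Section~\ref{sec:scale} a blow-up argument leads to a pointwise inequality between maximal functions. The a priori assumption is then removed in the manner of Str\"omberg and Torchinsky \cite{ST}.

\subsubsection*{Geometric conditions}
Section~\ref{sec:geom} combines these criteria with the Denjoy--Carleman theorem and gives the counterexamples.

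\subsection{Notation}
We write $B_\rho=B(0,\rho)$, $\Psi_s=s^{-d}\Psi(\cdot/s)$ and $\widehat\Psi(\xi)=\int\Psi(x)e^{-ix\cdot\xi}\dd x$. The spectrum of a distribution is the support of its Fourier transform, and $\cM$ is the Hardy--Littlewood maximal operator.

Fix $\varphi\in\cS$ with spectrum in $\{1/2\le|\xi|\le2\}$ and $\sum_{j\in\IZ}\widehat\varphi(2^j\xi)=1$ for $\xi\ne0$. For $f\in\cS'$ put $f_j=\varphi_{2^j}*f$, so that $f_j$ lives at spatial scale $2^j$. The quasi-norms of $\BB$ and of $\FF$ (for $p<\infty$) are those of $(2^{-j\beta}f_j)_j$ in $\ell^q(L^p)$ and $L^p(\ell^q)$, respectively. They vanish on polynomials. If $\cX$ is either of these sequence spaces, then Young's inequality reads
\begin{equation}\label{eq:young}
 \Big\|\Big(\sum_jc_{j-k}H_j\Big)_k\Big\|_{\cX}\le\|c\|_{\ell^{\min\{1,p,q\}}}\|(H_j)\|_{\cX}.
\end{equation}
The Peetre maximal function is
\[
 \cP_jv(x)=\sup_y\,(1+2^{-j}|x-y|)^{-\lambda}|v(y)|.
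\]
We always take $\lambda>d/p$, and $\lambda>d/\min\{p,q\}$ when $\cX=L^p(\ell^q)$. If $v_j$ has spectrum in $\{|\xi|\le2^{2-j}\}$, then $\|(\cP_jv_j)\|_\cX\lesssim\|(v_j)\|_\cX$; see \cite[Thm.~1.4.1 and~1.6.2]{Tr1}.

The half-space is a group under $(t,x)(s,y)=(ts,x+ty)$, with identity $o=(1,0)$, and $W(gh)=gW(h)$. We put $K_N=(1/N,N)\times B_N$. For a measure $\mu$ on $\HH$ we put $\mu_g(E)=\mu(gE)$.

\section{Characterization of Besov spaces}\label{sec:besov}

\subsection{Definitions and main theorem}
Throughout, $0<p,q,r\le\infty$, $m\in\IN_0$ and $\beta<m$. The kernel $\Phi\in\cS\setminus\{0\}$ satisfies $\partial^\alpha\widehat\Phi(0)=0$ for $|\alpha|<m$, and $\mu$ is a positive Radon measure on $\HH$. In the notation of \cite{ABH}, $m=R+1$. We define the extension
\[
 \cE f(s,y)=\sum_{j\in\IZ}\Phi_s*f_j(y).
\]
For $f$ in $\BB$ or $\FF$ we have $|f_j|\lesssim2^{j(\beta-d/p)}$. By Lemma~\ref{lem:real} below, the series then converges and is the convolution of $\Phi_s$ with the usual realization of $f$.

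\begin{definition}
For continuous $F$ on $\HH$ let $\cA_\mu F(t,x)=\|F\|_{L^r(W(t,x),\mu)}$ and
\begin{align*}
 \|F\|_{\ZZ(\mu)}&=\big\|\,t^{-\beta}\|\cA_\mu F(t,\cdot)\|_{L^p}\big\|_{L^q(\mathrm dt/t)},\\
 \|F\|_{\TT(\mu)}&=\big\|\,\|t^{-\beta}\cA_\mu F(t,\cdot)\|_{L^q(\mathrm dt/t)}\big\|_{L^p}\qquad(p<\infty).
\end{align*}
\end{definition}

For the Haar measure $s^{-d-1}\dd y\dd s$ these are equivalent to the quasi-norms of \cite{ABH}.

\begin{definition}
The measure $\mu$ satisfies the \emph{Carleson condition} if $r=\infty$ or $\sup_g\mu(W(g))<\infty$. In that case a closed, possibly empty, set $\Gamma\subset\HH$ is a \emph{limit set} if there is a sequence $(g_n)$ in $\HH$ such that
\begin{itemize}
\item for $r<\infty$: $\mu_{g_n}$ converges vaguely to a measure with support $\Gamma$;
\item for $r=\infty$: $\supp\mu_{g_n}$ converges to $\Gamma$ in the sense of Kuratowski.
\end{itemize}
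\end{definition}

\begin{definition}
A distribution $f\in\cS'$ is \emph{$(p,\beta)$-balanced} if $f_0\ne0$ and there are $C,A\ge0$ such that
\begin{equation}\label{eq:bal}
 2^{-j\beta}\|\cP_jf_j\|_{L^p(B_\rho)}\le C(1+|j|)^A\|f_0\|_{L^p(B_\rho)}\qquad(j\in\IZ,\ \rho\ge1).
\end{equation}
\end{definition}

We shall see that $\cE f$ is defined for such $f$.

\begin{theorem}[Characterization of Besov spaces]\label{thm:main}
The equivalence
\begin{equation}\label{eq:equiv}
 \|f\|_{\BB}\simeq\|\cE f\|_{\ZZ(\mu)}\qquad(f\in\BB)
\end{equation}
holds if and only if $\mu$ satisfies the Carleson condition and there is no $(p,\beta)$-balanced $f$ such that $\cE f$ vanishes on a limit set.
\end{theorem}

\begin{remark}\label{rem:main}
We comment on the criterion.
\begin{itemize}
\item It does not involve $q$, and it is the same for all finite $r$. The theorem holds for each $\lambda>d/p$.
\item Since $f_0$ is entire, $f_0\neq0$ implies $\|f_0\|_{L^p(B_1)}>0$. Hence every $f\in\dot{\mathrm B}^\beta_{p,\infty}$ with $f_0\ne0$ is balanced.
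\item Every plane wave $e^{i\xi\cdot y}$ with $|\xi|=1$ is balanced, and its extension is $\widehat\Phi(s\xi)e^{i\xi\cdot y}$. Therefore \eqref{eq:equiv} forces the Tauberian condition
\begin{equation}\label{eq:taub}
 \text{for each }\xi\neq0\text{ there is }s>0\text{ with }\widehat\Phi(s\xi)\ne0.
\end{equation}
\item For a counting measure, $p=q=r=2$ and $\beta=0$, the theorem characterizes the irregular wavelet frames of $L^2$ generated by a Schwartz function with integral zero.
\end{itemize}
\end{remark}

\subsection{Basic properties}
For $g=(t,x)$ and $f^g=f(x+t\,\cdot)$ we have $\Phi_s*f^g(y)=\Phi_{ts}*f(x+ty)$. Moreover,
\begin{equation}\label{eq:cov}
 \|F(g\,\cdot)\|_{\ZZ(\mu_g)}=t^{\beta-d/p}\|F\|_{\ZZ(\mu)},\qquad
 \|f^g\|_{\BB}\simeq t^{\beta-d/p}\|f\|_{\BB}.
\end{equation}
If $\Gamma$ is a limit set, then so is $g^{-1}\Gamma$, because $(\mu_h)_g=\mu_{hg}$.

\begin{lemma}\label{lem:limit}
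Assume the Carleson condition, and let continuous functions $F_n$ converge locally uniformly to $F$.
\begin{enumerate}
\item[(a)] Every sequence in $\HH$ has a subsequence that defines a limit set. If $(g_n)$ defines $\Gamma$, then $F|_\Gamma=0$ if and only if $\|F_n\|_{L^r(K_N,\mu_{g_n})}\to0$ for every $N$.
\item[(b)] If each $F_n$ vanishes on some limit set, then so does $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r<\infty$. By covering, $\sup_g\mu_g(K_N)<\infty$ for each $N$, which gives vague compactness. If $\mu_{g_n}\to\nu$, then $\int\zeta|F_n|^r\dd\mu_{g_n}\to\int\zeta|F|^r\dd\nu$ for $\zeta\in C_c(\HH)$, and (a) follows. For $r=\infty$, use the sequential compactness of Kuratowski convergence and the fact that $\|F_n\|_{L^\infty(K_N,\mu_g)}$ is the supremum of $|F_n|$ on $K_N\cap\supp\mu_g$.

For (b), part (a) provides $h_n$ with $\|F_n\|_{L^r(K_n,\mu_{h_n})}<1/n$. Apply (a) to the sequence $(h_n)$.
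\end{proof}

For continuous $F$ we write
\[
 b_k^N(x)=2^{-k\beta}\|F\|_{L^r((2^k,x)K_N,\mu)}.
\]
We clearly have
\begin{equation}\label{eq:shift}
 b_k^N(y)\le b_k^{N+1}(z)\qquad(|y-z|<2^k).
\end{equation}

\begin{lemma}\label{lem:box}
Let $(X,\cX)$ be $(\ZZ,\ell^q(L^p))$ or $(\TT,L^p(\ell^q))$. With constants independent of $\mu$ and $F$,
\[
 \|(\cP_kb_k^N)\|_\cX\lesssim_N\|F\|_{X(\mu)}\lesssim\|(b_k^4)\|_\cX .
\]
\end{lemma}

\begin{proof}
The second inequality holds because $W(t,x)\subset(2^k,x)K_4$ for $2^{k-1}<t\le2^k$.

For the first, cover $K_N$ by finitely many sets $U_i$ so small that $U_i\subset W(h)$ for all $h$ in a nonempty, open, relatively compact set $O_i$. Then $\|F\|_{L^r(gU_i,\mu)}\le\cA_\mu F(gh)$ for $h\in O_i$. Take $0<u<\min\{p,q\}$ and average over $h$. With $C$ depending on $N$, this gives
\[
 (b_k^N)^u\lesssim\cM(H_k^u),\qquad
 H_k^u=\int_{2^k/C}^{C2^k}\big(t^{-\beta}\cA_\mu F(t,\cdot)\big)^u\,\frac{\mathrm dt}t .
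\]
The inequalities of Minkowski and H\"older show that $\|(H_k)\|_\cX\lesssim\|F\|_{X(\mu)}$. The Hardy--Littlewood or Fefferman--Stein inequality then yields $\|(b_k^N)\|_\cX\lesssim_N\|F\|_{X(\mu)}$. Finally, \eqref{eq:shift} implies $(\cP_kb_k^N)^{d/\lambda}\lesssim\cM\big((b_k^{N+1})^{d/\lambda}\big)$, and we apply the maximal inequality once more.
\end{proof}

From now on $\delta=m-\beta>0$, and $\psi\in\cS$ is even, with $\widehat\psi\in C_c^\infty(\IR^d\setminus\{0\})$ equal to one near $\{1/4\le|\xi|\le4\}$.

\begin{lemma}\label{lem:kernel}
Let $\Psi\in\{\Phi,\varphi\}$ and let $v$ have spectrum in $\{2^{-j-2}\le|\xi|\le2^{-j+2}\}$. Then $\Psi_s*v=\kappa*v$, where $\kappa=\Psi_s*\psi_{2^j}$ satisfies, for every $\ell>0$,
\begin{equation}\label{eq:kappa}
 |\kappa(z)|\lesssim_\ell\min\{(2^{-j}s)^m,(2^{-j}s)^{-\ell}\}\,2^{-jd}(1+2^{-j}|z|)^{-\ell}.
\end{equation}
For $(s,y)\in(2^k,x)K_4$ we have
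\begin{equation}\label{eq:almost}
 2^{-k\beta}|\Psi_s*v(y)|\lesssim2^{-\delta|j-k|}\,2^{-j\beta}\cP_jv(x).
\end{equation}
\end{lemma}

\begin{proof}
On $\supp\widehat\psi$, every derivative of $\xi\mapsto\widehat\Psi(\sigma\xi)$ is $O(\min\{\sigma^m,\sigma^{-\ell}\})$. This gives \eqref{eq:kappa}. For \eqref{eq:almost}, insert
\[
 |v(y-z)|\le(1+2^{k-j+2})^\lambda(1+2^{-j}|z|)^\lambda\,\cP_jv(x)
\]
and take $\ell$ large.
\end{proof}

To describe growth on $\HH$ we use, for a compact interval $I=[\gamma_0,\gamma_1]$, the weight
\[
 \Omega_I(s,y)=s^{\gamma_0}\max\{1,s+|y|\}^{\gamma_1-\gamma_0}.
\]
It increases with $I$, and one checks directly that
\begin{equation}\label{eq:Omega}
 \Omega_I(o)=1,\qquad\Omega_I(gh)\le\Omega_I(g)\Omega_I(h),\qquad s^\gamma\le\Omega_I(s,y)\quad(\gamma\in I).
\end{equation}
For each $f\in\cS'$ there is an $I$ with $\Phi_s*f=O(\Omega_I)$. Let $\cB_I$ be the set of all $f\in\cS'$ with $|f_j(y)|\le\Omega_I(2^j,y)$ for all $j$ and $y$.

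\begin{lemma}\label{lem:real}
\begin{enumerate}
\item[(a)] Each $f\in\cB_I$ has a representative $\tilde f$ modulo polynomials such that the set of all $\tilde f$ is bounded in $\cS'$.
\item[(b)] If $\gamma_1<m$, then $\cE f$ converges, $|\cE f|\lesssim\Omega_I$, and we can arrange that $\cE f=\Phi_s*\tilde f$. Every sequence in $\cB_I$ has a subsequence $(f^n)$ such that $f_j^n\to f_j$ and $\cE f^n\to\cE f$ locally uniformly, for some $f\in\cB_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $M\in\IN_0$ with $M>\gamma_1$, and $M=m$ in case (b). Let $\tau_Mf_j$ be the sum of the Taylor terms of $f_j$ at the origin of degree less than $M$, and put
\[
 \tilde f=\sum_{j\le0}f_j+\sum_{j>0}(f_j-\tau_Mf_j).
\]
For $j\le0$ and $\phi\in\cS$ we have $\langle f_j,\phi\rangle=\langle f_j,\psi_{2^j}*\phi\rangle$, and $\psi_{2^j}*\phi=O(2^{j\ell})$ in $\cS$ for every $\ell$. For $j>0$, the identity $f_j=\psi_{2^j}*f_j$ gives $|\partial^\alpha f_j(y)|\lesssim2^{j(\gamma_1-|\alpha|)}(1+|y|)^{\gamma_1-\gamma_0}$. Hence
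\[
 |f_j(y)-\tau_Mf_j(y)|\lesssim2^{j(\gamma_1-M)}(1+|y|)^{M+\gamma_1-\gamma_0}.
\]
Both series therefore converge in $\cS'$, uniformly in $f$, and $f-\tilde f$ has spectrum in $\{0\}$. This proves (a).

In case (b), $\Phi_s*\tau_mf_j=0$, so $\Phi_s*\tilde f=\cE f$. By \eqref{eq:kappa} and \eqref{eq:Omega},
\[
 |\Phi_s*f_j(y)|\lesssim\min\{(2^{-j}s)^{m-\gamma_1},\,2^j/s\}\,\Omega_I(s,y).
\]
This gives the bound for $\cE f$, and convergence that is locally uniform on $\HH$ and uniform in $f$. A bounded sequence in $\cS'$ has a subsequence that converges uniformly on compact subsets of $\cS$, which proves the last claim.
\end{proof}

If $f$ is balanced, then \eqref{eq:bal} with $\rho=1$ gives
\begin{equation}\label{eq:growth}
\begin{split}
 |f_j(y)|&\lesssim C\|f_0\|_{L^p(B_1)}(1+|j|)^A\,2^{j(\beta-\lambda)}(1+2^j+|y|)^\lambda\\
 &\lesssim_A C\|f_0\|_{L^p(B_1)}\,\Omega_I(2^j,y),
\end{split}
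\end{equation}
where $I=[\beta-\lambda-\delta/2,\beta+\delta/2]$. Since $\beta+\delta/2<m$, the extension $\cE f$ is defined.

\subsection{Proof of Theorem~\ref{thm:main}}
We write $\|\cdot\|$ for the quasi-norm of $\ell^q(L^p)$, and we put $u_j=2^{-j\beta}|f_j|$ and $a_j=\cP_ju_j$.

\medskip
\noindent\textbf{Step 1: The upper estimate.}
Under the Carleson condition, \eqref{eq:almost} gives $b_k^4\lesssim\sum_j2^{-\delta|j-k|}a_j$ for $F=\cE f$. By Lemma~\ref{lem:box}, \eqref{eq:young} and Peetre's inequality,
\begin{equation}\label{eq:upper}
 \|\cE f\|_{\ZZ(\mu)}\lesssim\|f\|_{\BB},\qquad\|\cE f\|_{\TT(\mu)}\lesssim\|f\|_{\FF}.
\end{equation}
Conversely, let $r<\infty$ and assume the first of these estimates. Choose $v\in\cS$ with compact spectrum away from the origin such that $|\cE v|\ge1$ on a neighbourhood $U\subset K_2$ of $o$. By Lemma~\ref{lem:box} and \eqref{eq:cov},
\[
 \mu(gU)^{1/r}\lesssim\|\cE v\|_{\ZZ(\mu_g)}\lesssim\|v\|_{\BB}\qquad(g\in\HH).
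\]
Finitely many sets $hU$ cover $W(o)$, so the Carleson condition holds.

\medskip
\noindent\textbf{Step 2: The criterion implies the lower estimate.}
Let $f\in\BB$. Fix $A$ with $A\min\{p,q\}>1$, and let $\Lambda\ge1$. For $p<\infty$ put
\[
 h_k=\sum_j(1+|j-k|)^{-Ap}a_j^p,
\]
and let $G_k$ be the set of all $x$ such that
\[
 \int_{B(x,\rho)}h_k\le\Lambda^p\int_{B(x,\rho)}u_k^p\qquad\text{for all }\rho>0.
\]
By the Besicovitch covering theorem, the centred maximal operator of any Radon measure is of weak type $(1,1)$, with a constant depending only on $d$ \cite[Thm.~2.19]{M}. For the measure $u_k^p\dd x$ this says
\[
 \int_{\IR^d\setminus G_k}u_k^p\le C_d\Lambda^{-p}\int_{\IR^d}h_k .
\]
For $p=\infty$, let $G_k$ be the set where $\Lambda u_k(x)\ge\sup_j(1+|j-k|)^{-A}\|a_j\|_{L^\infty}$.

In both cases, Young's inequality for scalar sequences and the choice of $A$ give
\[
 \|(u_k\ind_{\IR^d\setminus G_k})\|\lesssim\Lambda^{-1}\|(a_j)\|\lesssim\Lambda^{-1}\|f\|_{\BB}.
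\]
We can therefore fix $\Lambda$, independently of $f$, so that
\begin{equation}\label{eq:good}
 \|f\|_{\BB}\lesssim\|(u_k\ind_{G_k})\|.
\end{equation}
For $x\in G_k$, $j\in\IZ$ and $\rho>0$ we have by construction
\begin{equation}\label{eq:locbal}
 \|a_j\|_{L^p(B(x,\rho))}\le\Lambda(1+|j-k|)^A\|u_k\|_{L^p(B(x,\rho))}.
\end{equation}

We claim that there is an $N$, independent of $f$, $k$ and $x$, such that $u_k(x)\le Nb_k^N(x)$ for $x\in G_k$, where $b_k^N$ is formed with $F=\cE f$. Together with \eqref{eq:good} and Lemma~\ref{lem:box}, this proves the lower estimate.

Suppose that, for each $n$, the claim fails with $N=n$ for some $f$, $k$ and $x$. Let $g_n=(2^k,x)$, and let $f^n$ be the multiple of $f(x+2^k\,\cdot)$ with $\|f^n_0\|_{L^p(B_1)}=1$. This normalization is possible since $u_k(x)>0$. By \eqref{eq:locbal}, $f^n$ satisfies \eqref{eq:bal} with the fixed constants $\Lambda$ and $A$. Hence \eqref{eq:growth} holds uniformly in $n$, and
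\[
 \|\cE f^n\|_{L^r(K_n,\mu_{g_n})}<|f_0^n(0)|/n\longrightarrow0 .
\]
By Lemmas~\ref{lem:real}(b) and~\ref{lem:limit}(a), along a subsequence $f_j^n\to f_j^\infty$ locally uniformly for some $f^\infty\in\cS'$, and $\cE f^\infty$ vanishes on a limit set. We have $\|f_0^\infty\|_{L^p(B_1)}=1$ and $\cP_jf_j^\infty\le\liminf_n\cP_jf_j^n$. By Fatou's lemma, $f^\infty$ is balanced. This contradicts the criterion.

\medskip
\noindent\textbf{Step 3: Truncation of a balanced distribution.}
Let $f$ be balanced. In this step and the next, implicit constants may depend on $f$, but not on the parameters $\eps$, $L$ and $\rho$ introduced below.

Put $V(\rho)=\|f_0\|_{L^p(B_\rho)}>0$ and $D=\lambda+d/p+1$. By \eqref{eq:growth}, $2^{-iD}V(2^i)\to0$ as $i\to\infty$. Taking maxima over the tails of this sequence, we find arbitrarily large $\rho$ with $V(2^i\rho)\le2^{iD}V(\rho)$ for all $i\in\IN_0$. We use only such $\rho$. For $\omega(x)=(1+|x|/\rho)^{-D-1}$, summation of \eqref{eq:bal} over dyadic annuli gives
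\begin{equation}\label{eq:weighted}
 \|\omega a_j\|_{L^p}\lesssim(1+|j|)^AV(\rho)\qquad(j\in\IZ).
\end{equation}

Fix $\chi\in\cS$ with spectrum in $B_{1/8}$ and $|\chi|\ge1$ on $B_1$, and put $\chi^\rho=\chi(\cdot/\rho)$. For $0<\eps\le\delta/2$, $L\in\IN$ and $\rho\ge2^L$ define
\[
 \theta_j=2^{-\eps|j|}\ind_{\{|j|\le L\}},\quad v_j=\chi^\rho f_j,\quad v=\sum_j\theta_jv_j,\quad Q=\|(\theta_j2^{-j\beta}v_j)\|.
\]
For $|j|\le L$, the Schwartz function $v_j$ has its spectrum in the annulus of Lemma~\ref{lem:kernel}. Also $V(\rho)\le Q<\infty$. For $\Psi\in\{\Phi,\varphi\}$ put
\[
 R_k^\Psi(x)=2^{-k\beta}\sup_{(s,y)\in(2^k,x)K_4}\Big|\Psi_s*v(y)-\theta_k\chi^\rho(y)\sum_j\Psi_s*f_j(y)\Big|.
\]
We claim that for every $\tau>0$ the parameters can be chosen so that
\begin{equation}\label{eq:comm}
 \|(R_k^\Phi)\|+\|(R_k^\varphi)\|\le\tau Q.
\end{equation}

The expression inside the absolute value equals
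\[
 \sum_{|j|\le L}(\theta_j-\theta_k)\Psi_s*v_j
 +\theta_k\sum_{|j|\le L}\big(\Psi_s*v_j-\chi^\rho\,\Psi_s*f_j\big)
 -\theta_k\chi^\rho\sum_{|j|>L}\Psi_s*f_j .
\]
We estimate the contributions of the three sums to $\|(R_k^\Psi)\|$.

For $|j|\le L$ and all $k$ we have $|\theta_j-\theta_k|\le(2^{\eps|j-k|}-1)\theta_j+2^{-\eps L}$. By \eqref{eq:almost}, \eqref{eq:young}, Peetre's inequality for $v_j$, and \eqref{eq:weighted}, the first sum contributes at most a constant times
\[
 \eta(\eps)Q+2^{-\eps L}L^{A+1/q}V(\rho),\qquad
 \eta(\eps)=\big\|\big(2^{-\delta|i|}(2^{\eps|i|}-1)\big)_i\big\|_{\ell^{\min\{1,p,q\}}}.
\]
By dominated convergence, $\eta(\eps)\to0$ as $\eps\to0$.

The other two sums occur only for $|k|\le L$, and then $|x-y|<4\rho$. A term of the second sum is
\[
 \int\kappa(z)\big(\chi^\rho(y-z)-\chi^\rho(y)\big)f_j(y-z)\dd z .
\]
The difference in brackets is $O\big(\rho^{-1}(1+|z|)^{D+2}\omega(x)\big)$. By \eqref{eq:kappa}, the term is at most $C_L\rho^{-1}\omega(x)a_j(x)$. So the second sum contributes at most $C_L'\rho^{-1}V(\rho)$.

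In the third sum we use $|\chi^\rho(y)|\lesssim\omega(x)$ and $\theta_k\le2^{\delta|j-k|/2}2^{-\eps|j|}$. By \eqref{eq:almost}, \eqref{eq:young} and \eqref{eq:weighted}, it contributes at most a constant times
\[
 \big\|\big(2^{-\eps|j|}(1+|j|)^A\big)_{|j|>L}\big\|_{\ell^q}\,V(\rho).
\]
Recall that $V(\rho)\le Q$. Choosing first $\eps$ small, then $L$ large, and finally $\rho$ large, we obtain \eqref{eq:comm}.

\medskip
\noindent\textbf{Step 4: The criterion is necessary.}
Assume \eqref{eq:equiv}. The Carleson condition holds by Step~1. Suppose that $f$ is balanced and that $\cE f$ vanishes on the limit set defined by $(g_n)$. Take $v$ as in \eqref{eq:comm}.

Since $\sum_j\varphi_{2^k}*f_j=f_k$, the point $(s,y)=(2^k,x)$ in the definition of $R_k^\varphi$ gives
\begin{equation}\label{eq:Q}
 Q\lesssim\|v\|_{\BB}+\tau Q .
\end{equation}
By \eqref{eq:cov}, the equivalence \eqref{eq:equiv} holds for $v$ and the measures $\mu_{g_n}$, uniformly in $n$. Lemma~\ref{lem:box} and the Carleson condition yield
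\[
 \|v\|_{\BB}\lesssim\|(R_k^\Phi)\|+\|(\theta_k2^{-k\beta}c_{k,n})_k\|,\qquad
 c_{k,n}(x)=\|\chi^\rho\cE f\|_{L^r((2^k,x)K_4,\mu_{g_n})}.
\]
Only finitely many $k$ occur in the last term. For each of them, $c_{k,n}\to0$ locally uniformly by Lemma~\ref{lem:limit}(a). Moreover $c_{k,n}(x)$ decays rapidly in $x$, uniformly in $n$, because $\chi\in\cS$ and $\cE f=O(\Omega_I)$. Letting $n\to\infty$, we get $\|v\|_{\BB}\lesssim\tau Q$. Now \eqref{eq:Q} gives $Q\lesssim\tau Q$, which is impossible for small $\tau$ since $0<Q<\infty$. \qed

\section{Characterization of the Besov--Triebel--Lizorkin scale}\label{sec:scale}

\noindent In this section we assume the Carleson condition and \eqref{eq:taub}. Both are necessary for \eqref{eq:equiv}, and \eqref{eq:taub} is weaker than the annulus condition of \cite{ABH}. Let $\cV$ be the space of all functions $(s,y)\mapsto\Phi_s*f(y)$ with $f\in\cS'$. It is invariant under $F\mapsto F(g\,\cdot)$.

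\begin{definition}
A number $\gamma\in\IR$ is a \emph{critical exponent} if some $F\in\cV\setminus\{0\}$ with $|F(s,y)|\le s^\gamma$ vanishes on a limit set. The set of critical exponents is denoted by $\Sigma$.
\end{definition}

\begin{theorem}\label{thm:scale}
\begin{enumerate}
\item[(a)] If $\Sigma\cap[\beta-d/p,\beta]=\emptyset$, then \eqref{eq:equiv} holds. For $p=\infty$ the converse is true. If $p<\infty$ and $\Sigma\cap[\beta-d/\min\{p,q\},\beta]=\emptyset$, then $\|f\|_{\FF}\simeq\|\cE f\|_{\TT(\mu)}$ on $\FF$.
\item[(b)] If $\Sigma=\emptyset$, then for all $p$, $q$ and $\beta<m$ and every $f\in\cS'$,
\[
 \|\Phi_s*f\|_{\ZZ(\mu)}<\infty\quad\Longleftrightarrow\quad f\in\BB\ \text{ and }\ \Phi_s*f=\cE f .
\]
The same holds for $\TT(\mu)$ and $\FF$ if $p<\infty$.
\item[(c)] If $|\widehat\Phi(\xi)|\simeq|\xi|^m$ near the origin, then $\Sigma=\emptyset$ is also necessary for \eqref{eq:equiv} to hold for all $p$, $q$ and $\beta<m$.
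\end{enumerate}
\end{theorem}

\begin{remark}
By (a), the equivalence \eqref{eq:equiv} holds for all $p$, $q$ and $\beta<m$ if and only if there is no critical exponent below $m$.

For the Haar measure the only limit set is $\HH$. So $\Sigma=\emptyset$ for every $r$, and we recover \cite[Thm.~2.2 and~2.4]{ABH}. The condition $\Phi_s*f=\cE f$ in (b) selects the realization of $f$, up to polynomials annihilated by all $\Phi_s$. No such quasi-norm can detect these polynomials.
\end{remark}

For $F\in\cV$ put $F_I^*(g)=\sup_h|F(gh)|/\Omega_I(h)$. By \eqref{eq:Omega}, $|F|\le F_I^*$, and $|F|\le\Omega_I$ implies $F_I^*\le\Omega_I$.

\begin{lemma}\label{lem:V}
Let $F=\Phi_s*f$ with $f\in\cS'$.
\begin{enumerate}
\item[(a)] We have $|f_j(x)|\lesssim_IF_I^*(2^j,x)$.
\item[(b)] If $F=O(s^\gamma)$ with $\gamma<m$, then $F=\cE f$.
\item[(c)] The set $\{F\in\cV:|F|\le\Omega_I\}$ is compact for locally uniform convergence.
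\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:taub} and compactness, there are finitely many $s_i$ with $\sum_i|\widehat\Phi(s_i\xi)|^2>0$ on $\supp\widehat\varphi$. Thus $\varphi=\sum_i\eta^i*\Phi_{s_i}$ with $\eta^i\in\cS$, and
\[
 f_j(x)=\sum_i\int\eta^i(z)F\big((2^j,x)(s_i,-z)\big)\dd z .
\]
This proves (a).

In (b), part (a) gives $|f_j|\lesssim2^{j\gamma}$. By Lemma~\ref{lem:real}(b), $F-\cE f=\Phi_s*P$ for a polynomial $P$, and this difference is $O(s^\gamma)$. It is also a polynomial in $(s,y)$ divisible by $s^m$. Letting $s\to\infty$ shows that it is zero.

In (c), part (a) and Lemma~\ref{lem:real}(a) give $F=\Phi_s*\tilde f+\Phi_s*P$, with $\tilde f$ in a fixed bounded subset of $\cS'$. The polynomials $\Phi_s*P$ are then uniformly $O(\Omega_{I'})$ for some $I'$. So they lie in a bounded subset of a finite-dimensional subspace of $\cV$. Both summands therefore converge in $\cV$ along a subsequence.
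\end{proof}

\begin{lemma}[Blow-up]\label{lem:blow}
The set $\Sigma$ is closed. If some $F\in\cV\setminus\{0\}$ with $F=O(\Omega_I)$ vanishes on a limit set, then $\Sigma\cap I\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $\gamma^n\in\Sigma$ converge to $\gamma$, with corresponding functions $F_n$. Choose $g_n$ where $s^{-\gamma^n}|F_n|$ is at least half its supremum. The functions $F_n(g_n\cdot)/F_n(g_n)$ equal $1$ at $o$ and are bounded by $2s^{\gamma^n}$. Lemmas~\ref{lem:V}(c) and~\ref{lem:limit}(b) give $\gamma\in\Sigma$.

For the second claim put $\kappa=\gamma_1-\gamma_0$ and let $0<\eps<1$. Choose a smooth function $w$ on $\IR$ with $0\le w''\le\eps$, with $w'=\gamma_0-\eps$ near $-\infty$, and with $w'=\gamma_1+\eps$ near $+\infty$. For $R\ge1$ let
\[
 G_R(s,y)=|F(s,y)|\,e^{-w(\log s)}(1+|y|/R)^{-\kappa}.
\]
Since $\max\{1,s+|y|\}\le(s+R)(1+|y|/R)$, we have
\[
 G_R(s,y)\le C_\eps(s+R)^\kappa\min\{s^\eps,s^{-\kappa-\eps}\}.
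\]
So $G_R$ is bounded, and $G_R\le C_\eps'R^{-\eps}$ on $\{s\ge\eps R\}$. On the other hand, $\sup G_R\ge\sup G_1>0$. For large $R$ there is thus a point $g=(t,x)$ with $t<\eps R$ and $G_R(g)\ge\frac12\sup G_R$. The function $F_\eps=F(g\,\cdot)/F(g)$ vanishes on a limit set, equals $1$ at $o$, and satisfies
\[
 |F_\eps(s,y)|\le2\exp\big(w(\log t+\log s)-w(\log t)\big)(1+\eps|y|)^\kappa .
\]
Because $\gamma_0-1\le w'\le\gamma_1+1$, the right-hand side is $O(\Omega_{I'})$ for some $I'$, uniformly in $\eps$. The argument of the exponential is at most $w'(\log t)\log s+\frac\eps2(\log s)^2$. Along a sequence $\eps\to0$ we have $w'(\log t)\to\gamma\in I$ and $F_\eps\to F_0\in\cV$. Then $F_0(o)=1$, $|F_0|\le2s^\gamma$, and $F_0$ vanishes on a limit set. Hence $\gamma\in\Sigma$.
\end{proof}

\begin{lemma}\label{lem:point}
If $\Sigma\cap I=\emptyset$, then there is an $N$ such that every $F\in\cV$ with $F=O(\Omega_I)$ satisfies
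\begin{equation}\label{eq:point}
 F_I^*(g)\le2N\sup_h\frac{\|F\|_{L^r(ghK_N,\mu)}}{\Omega_I(h)}\qquad(g\in\HH).
\end{equation}
\end{lemma}

\begin{proof}
There is an $N$ such that $\|G\|_{L^r(K_N,\mu_g)}\ge1/N$ for all $g$ and all $G\in\cV$ with $G(o)=1$ and $|G|\le2\Omega_I$. Otherwise Lemmas~\ref{lem:V}(c) and~\ref{lem:limit}(a) would produce such a $G$ that vanishes on a limit set, contrary to Lemma~\ref{lem:blow}.

Let $F\neq0$, so that $0<F_I^*(g)<\infty$. Choose $h$ with $|F(gh)|\ge\frac12F_I^*(g)\Omega_I(h)$. By \eqref{eq:Omega}, $G=F(gh\,\cdot)/F(gh)$ satisfies $|G|\le2\Omega_I$. Using the measure $\mu_{gh}$, we get $|F(gh)|\le N\|F\|_{L^r(ghK_N,\mu)}$, and \eqref{eq:point} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
Let $(X,\cX)$ be as in Lemma~\ref{lem:box}. The upper estimates are \eqref{eq:upper}.

\medskip
\noindent\textbf{Step 1: Proof of (a).}
Since $\Sigma$ is closed, we can choose an admissible $\lambda$ and $\eps>0$ such that $I=[\beta-\lambda-\eps,\beta+\eps]$ does not meet $\Sigma$. For $f$ in $\BB$ or $\FF$, the function $F=\cE f$ belongs to $\cV$ and is $O(s^{\beta-d/p})$ by Lemma~\ref{lem:real}(b). So Lemma~\ref{lem:point} applies.

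Let $g=(2^k,x)$ and $gh=(s,y)$ with $2^{j-1}<s\le2^j$. Then $ghK_N\subset(2^j,y)K_{2N}$ and
\[
 \Omega_I(h)\gtrsim2^{(j-k)\beta+\eps|j-k|}(1+2^{-j}|x-y|)^\lambda .
\]
Lemma~\ref{lem:V}(a) and \eqref{eq:point} give
\[
 2^{-k\beta}|f_k(x)|\lesssim\sup_j2^{-\eps|j-k|}\,\cP_jb_j^{2N}(x).
\]
The lower estimates follow from \eqref{eq:young} and Lemma~\ref{lem:box}.

For the converse when $p=\infty$, let $\beta\in\Sigma$, with corresponding function $F=\Phi_s*f$. By Lemma~\ref{lem:V}, $f\in\dot{\mathrm B}^\beta_{\infty,\infty}$ and $F=\cE f$. After a dyadic dilation we have $f_0\ne0$. Then $f$ is $(\infty,\beta)$-balanced, and \eqref{eq:equiv} fails by Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Step 2: Proof of (b).}
Suppose that $F=\Phi_s*f$ has finite quasi-norm in $X(\mu)$, and put $\gamma=\beta-d/p$. By \eqref{eq:shift} and Lemma~\ref{lem:box},
\[
 \|F\|_{L^r((s,y)K_N,\mu)}\lesssim_Ns^\gamma\|F\|_{X(\mu)}\qquad\text{for every }N.
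\]
Choose $I$ containing $\gamma$ and so large that $F=O(\Omega_I)$. Then \eqref{eq:point} and \eqref{eq:Omega} give $F=O(s^\gamma)$, so $F=\cE f$ by Lemma~\ref{lem:V}(b). This bound was the only a priori information used for the lower estimate in Step~1. Hence $f$ belongs to $\BB$ or $\FF$, respectively.

\medskip
\noindent\textbf{Step 3: Proof of (c).}
By (a), no $\gamma<m$ is critical. In particular, the empty set is not a limit set. It follows that, for some $N$, every limit set meets every $gK_N$. Otherwise there would be limit sets disjoint from $K_n$ for each $n$, and Lemma~\ref{lem:limit}(b), applied to cut-off functions tending to $1$, would give an empty limit set.

Let $\gamma\ge m$, and let $F=\Phi_s*f$ satisfy $|F|\le s^\gamma$ and vanish on a limit set $\Gamma$. Let $P$ be the Taylor term of degree $m$ of $\widehat\Phi$ at the origin. It has no zero in $\IR^d\setminus\{0\}$. As $s\to0$, the functions $s^{-m}F(s,\cdot)$ converge in $\cS'$ to the distribution $u$ with $\widehat u=P\widehat f$. If $\gamma>m$, then $u=0$.

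If $\gamma=m$, then $u\in L^\infty$. Define $\Psi$ by $\widehat\Psi=\widehat\Phi/P$. Near the origin, $\partial^\alpha(\widehat\Psi-1)=O(|\xi|^{1-|\alpha|})$, so $|\Psi(x)|\lesssim(1+|x|)^{-d-1}$ and $\int\Psi=1$. The function $s^{-m}F(s,\cdot)-\Psi_s*u$ is bounded and has spectrum in $\{0\}$. It is therefore a constant, and this constant tends to zero with $s$. Hence $s^{-m}F$ tends to $u$ non-tangentially at every Lebesgue point $x$ of $u$. Since $\Gamma$ meets $(t,x)K_N$ for all $t$, we again have $u=0$.

Thus $f$ is a polynomial, and so is $F$. The bound $|F|\le s^\gamma$ forces $F=cs^\gamma$, and $c=0$ because $\Gamma\neq\emptyset$. So $\gamma$ is not critical.
\end{proof}

\section{Geometric conditions and their sharpness}\label{sec:geom}

\noindent Let $(M_k)_{k\ge0}$ be a positive, nondecreasing, logarithmically convex sequence. We say that $\Phi$ is of class $(M_k)$ if for every $\ell$ there is a $C_\ell$ with
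\[
 |\partial^\alpha\Phi(x)|\le C_\ell^{|\alpha|+1}M_{|\alpha|}(1+|x|)^{-\ell}\qquad\text{for all }\alpha\text{ and }x.
\]
We call $\Phi$ \emph{quasi-analytic} if this holds for a sequence with $\sum_kM_k/M_{k+1}=\infty$. Band-limited Schwartz functions and derivatives of the Gaussian are examples, with $M_k=k!$.

We say that $\mu$ has \emph{dimension at least} $\sigma$ if $\mu_g(B)\lesssim\rho^\sigma$ for all $g\in\HH$ and all open Euclidean balls $B\subset K_2$ of radius $\rho$. Every restriction of the Haar measure has dimension at least $d+1$.

\begin{theorem}[Geometric characterization]\label{thm:geom}
Let $r<\infty$ and assume the Carleson condition. If \eqref{eq:equiv} holds for one choice of $p$, $q$ and $\beta<m$, then there is an $N$ with
\begin{equation}\label{eq:geom}
 \inf_{\xi\ne0,\ x\in\IR^d}\ \int_{(1/|\xi|,x)K_N}|\widehat\Phi(s\xi)|\dd\mu(s,y)>0 .
\end{equation}
Conversely, assume \eqref{eq:geom} and one of the following:
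\begin{enumerate}
\item[(i)] $\mu$ is invariant under translations in $y$;
\item[(ii)] $\Phi$ is quasi-analytic and $\mu$ has dimension at least $\sigma$ for some $\sigma>d$.
\end{enumerate}
Then \eqref{eq:taub} holds and $\Sigma=\emptyset$. Hence the conclusions of Theorem~\ref{thm:scale}(a) and (b) hold for all $p$, $q$ and $\beta<m$.
\end{theorem}

\begin{proof}
\textbf{Step 1: Necessity.}
If \eqref{eq:geom} fails for all $N$, then there are $g_n\in\HH$ and unit vectors $\xi_n$ with $\int_{K_n}|\widehat\Phi(s\xi_n)|\dd\mu_{g_n}\to0$. We may assume that $\xi_n\to\xi$. Limit sets are the same for all finite $r$, so Lemma~\ref{lem:limit}(a) shows that $\widehat\Phi(s\xi)$ vanishes on a limit set. The plane wave $e^{i\xi\cdot y}$ then violates the criterion of Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Step 2: Sufficiency.}
Clearly \eqref{eq:geom} implies \eqref{eq:taub}. The infimum in \eqref{eq:geom} is the same for all $\mu_g$. So each vague limit $\nu$ of such measures satisfies \eqref{eq:geom} with $\overline{K_N}$ in place of $K_N$. Let $F=\Phi_s*f$ vanish on $\Gamma=\supp\nu$. We claim that
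\begin{equation}\label{eq:slice}
 F(s,\cdot)=0\qquad\text{whenever }(s,y)\in\Gamma\text{ for some }y.
\end{equation}
In case (i) this is clear, since $\nu$ is invariant under translations in $y$.

In case (ii), let $\ell$ be larger than the order of $f$. Locally we have $|\partial_y^\alpha F|\le C^{|\alpha|+1}M_{|\alpha|+\ell}$, and the shifted sequence $(M_{k+\ell})_k$ also satisfies the divergence condition. Apply the Denjoy--Carleman theorem \cite[Thm.~1.3.8]{Ho} along lines. It shows that $F(s,\cdot)$ vanishes identically if it has a zero of infinite order. Thus the zero set of $F$ is contained in the union of the closed set $Z=\{(s,y):F(s,\cdot)=0\}$ and the countably many smooth hypersurfaces
\[
 \{\partial_y^\alpha G=0,\ \nabla_y\partial_y^\alpha G\ne0\},\qquad G\in\{\operatorname{Re}F,\operatorname{Im}F\}.
\]
The measure $\nu$ inherits dimension at least $\sigma>d$, so these hypersurfaces are $\nu$-null. Hence $\Gamma\subset Z$, which is \eqref{eq:slice}.

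For each $\xi\ne0$, condition \eqref{eq:geom} for $\nu$ provides $(s,y)\in\Gamma$ with $\widehat\Phi(s\xi)\ne0$. By \eqref{eq:slice}, $\widehat f$ vanishes near $\xi$. So $f$ and $F$ are polynomials. Condition \eqref{eq:geom} also shows that $\Gamma$ has points at infinitely many heights $s$, and \eqref{eq:slice} gives $F=0$.
\end{proof}

We illustrate this with the kernel $\widehat\Phi(\xi)=e^{-|\xi|^2}$, for which $m=0$. A measurable set $E\subset\HH$ is \emph{thick} if there are $N$ and $c>0$ with $|E\cap gK_N|\ge c|gK_N|$ for all $g\in\HH$.

\begin{proposition}[Gauss--Weierstrass characterization]
Let $\beta<0$ and $r<\infty$, and realize $f\in\BB$ as $\sum_jf_j$. Then
\[
 \|f\|_{\BB}\simeq\|\ind_E\,e^{s^2\Delta}f\|_{\ZZ}\qquad(f\in\BB)
\]
if and only if $E$ is thick. In that case every $f\in\cS'$ for which the right-hand side is finite belongs to $\BB$.
\end{proposition}

\begin{proof}
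Apply Theorem~\ref{thm:geom}(ii) to the restriction of the Haar measure to $E$. On $(1/|\xi|,x)K_N$ we have $\widehat\Phi(s\xi)\simeq_N1$, so \eqref{eq:geom} says that $E$ is thick.
\end{proof}

\begin{remark}
Special sets can be far smaller: one convergent sequence in each Whitney box can suffice for all parameters. Let $S\subset W(o)$ consist of a point $h_0$ and the sets $h_0+2^{-n}D_n$, where $D_n$ is a finite $1/n$-net of a fixed small ball about the origin of $\IR^{d+1}$. A real-analytic function on $\HH$ that vanishes on $S$ is zero, as one sees from its lowest Taylor term at $h_0$. Let $\mu$ be the sum of the images of a probability measure with support $S$ under left multiplication by $(2^k,2^kz)$, for $k\in\IZ$ and $z\in\IZ^d$. Every limit set contains some $gS$. Since $e^{s^2\Delta}f$ is real-analytic on $\HH$, we have $\Sigma=\emptyset$ for the Gaussian kernel.
\end{remark}

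Finally, we show that both hypotheses in Theorem~\ref{thm:geom}(ii) are sharp.

\begin{proposition}\label{prop:sharp}
Let $\beta<0$ and $m=0$.
\begin{enumerate}
\item[(a)] Let $\Phi\in C_c^\infty(B_1)$ with $\int\Phi=1$, and let $\mu$ be the Haar measure restricted to $\{|y|>s\}$. Then \eqref{eq:geom} holds, and \eqref{eq:equiv} holds if and only if $d/p-d-\beta\notin\IN_0$. Such kernels exist in every class $(M_k)$ with $\sum_kM_k/M_{k+1}<\infty$.
\item[(b)] For the Gaussian kernel there is a measure of dimension at least $d$ that satisfies the Carleson condition and \eqref{eq:geom}, but for which \eqref{eq:equiv} fails at this $\beta$ for all $p$, $q$ and $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Condition \eqref{eq:geom} holds for large $N$ because $|\widehat\Phi|\ge1/2$ near the origin. The existence of $\Phi$ in a class that is not quasi-analytic follows from \cite[Thm.~1.3.5]{Ho} by taking tensor products and rescaling.

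The limit sets are $\HH$ and the sets $\Gamma_z=\{|y-z|\ge s\}$ with $z\in\IR^d$. Let $f$ be balanced, with $\cE f=\Phi_s*\tilde f$ vanishing on some $\Gamma_z$. Letting $s\to0$, we find that $\tilde f$ is supported in $\{z\}$. So $\tilde f=\sum_{n\in J}P_n(\partial)\delta_z$, where $J\subset\IN_0$ is finite and nonempty, $\delta_z$ is the Dirac mass, and $P_n\ne0$ is homogeneous of degree $n$. The functions $P_n(\partial)\varphi$ are linearly independent, and hence
\[
 \|f_j\|_{L^p}\simeq\sum_{n\in J}2^{j(d/p-d-n)}.
\]
Letting $\rho\to\infty$ in \eqref{eq:bal}, we get $2^{-j\beta}\|f_j\|_{L^p}\lesssim(1+|j|)^A$ for all $j\in\IZ$. This forces $\beta=d/p-d-n$ for $n\in J$.

Conversely, if $\beta=d/p-d-n$ with $n\in\IN_0$, then $f=\partial_1^n\delta_0$ lies in $\dot{\mathrm B}^\beta_{p,\infty}$ and is balanced. Its extension $\cE f=\partial_1^n\Phi_s$ vanishes on $\Gamma_0$. Theorem~\ref{thm:main} gives the claim.

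(b) Let $\Lambda$ be a large power of $2$ and $f(y)=\sum_{i\in\IZ}\Lambda^{i\beta}\sin(\Lambda^{-i}y_1)$. Then $2^{-j\beta}|f_j|\le1$ and $f_0=\sin y_1$, so $f$ is $(p,\beta)$-balanced for every $p$. Its extension
\[
 F(s,y)=\sum_{i\in\IZ}\Lambda^{i\beta}e^{-\Lambda^{-2i}s^2}\sin(\Lambda^{-i}y_1)
\]
satisfies $F(\Lambda s,\Lambda y)=\Lambda^\beta F(s,y)$. As $\Lambda\to\infty$, it converges to $e^{-s^2}\sin y_1$ uniformly on $\{1\le s\le2\}$. Fix $\Lambda$ so large that, for each $s\in[1,2]$ and $n\in\IZ$, the function $y_1\mapsto F(s,y)$ has a zero in $[\pi n-1,\pi n+1]$. Let $h_n(s)$ be the smallest such zero. It is a lower semicontinuous function of $s$.

Let $\mu$ be the sum, over $i,n\in\IZ$, of the images of Lebesgue measure on $[1,2]\times\IR^{d-1}$ under the maps
\[
 (s,y')\mapsto\Lambda^i\big(s,h_n(s),y'\big).
\]
Projection onto the variables $(s,y')$ shows that $\mu$ has dimension at least $d$ and satisfies the Carleson condition. For large $N$ we have $\inf_g\mu(gK_N)>0$, which gives \eqref{eq:geom}. But $F$ vanishes on the limit set $\supp\mu$, so \eqref{eq:equiv} fails by Theorem~\ref{thm:main}.
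\end{proof}

\begin{thebibliography}{99}

\bibitem{As} G.~Ascensi. Sampling measures for the Gabor transform. \emph{J. Approx. Theory} \textbf{200} (2015), 40--67.

\bibitem{ABH} P.~Auscher, S.~Bechtel and L.~Haardt. A new scale of function spaces characterizing homogeneous Besov spaces. Preprint, arXiv:2512.07399, 2025.

\bibitem{BGX} T.~Bai, P.~Guo and J.~Xu. Matrix-weighted $Z$-spaces and tent spaces: characterizations, duality and interpolation. Preprint, arXiv:2611.04810, 2026.

\bibitem{Be} A.~Beurling. \emph{The collected works of Arne Beurling. Vol.~2: Harmonic analysis}. Boston: Birkh\"auser, 1989.

\bibitem{BC} H.-Q.~Bui and T.~Candy. A characterisation of the Besov--Lipschitz and Triebel--Lizorkin spaces using Poisson like kernels. arXiv:1502.06836, 2015.

\bibitem{BPT} H.-Q.~Bui, M.~Paluszy\'nski and M.~Taibleson. A maximal function characterization of weighted Besov--Lipschitz and Triebel--Lizorkin spaces. \emph{Studia Math.} \textbf{119} (1996), 219--246.

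\bibitem{FG} H.~Feichtinger and K.~Gr\"ochenig. Banach spaces related to integrable group representations and their atomic decompositions, I. \emph{J. Funct. Anal.} \textbf{86} (1989), 307--340.

\bibitem{GOR} K.~Gr\"ochenig, J.~Ortega-Cerd\`a and J.~L.~Romero. Deformation of Gabor systems. \emph{Adv. Math.} \textbf{277} (2015), 388--425.

\bibitem{H} L.~Haardt. A coherent theory of tent spaces and homogeneous Triebel--Lizorkin spaces. Preprint, arXiv:2602.20305, 2026.

\bibitem{Ho} L.~H\"ormander. \emph{The analysis of linear partial differential operators I}. 2nd ed. Berlin: Springer, 1990.

\bibitem{LS} V.~Logvinenko and Ju.~Sereda. Equivalent norms in spaces of entire functions of exponential type. \emph{Teor. Funkci\u{\i} Funkcional. Anal. i Prilo\v{z}en.} \textbf{20} (1974), 102--111.

\bibitem{L1} D.~Luecking. Inequalities on Bergman spaces. \emph{Illinois J. Math.} \textbf{25} (1981), 1--11.

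\bibitem{L2} D.~Luecking. Sampling measures for Bergman spaces on the unit disk. \emph{Math. Ann.} \textbf{316} (2000), 659--679.

\bibitem{M} P.~Mattila. \emph{Geometry of sets and measures in Euclidean spaces}. Cambridge University Press, 1995.

\bibitem{Sh} \`E.~Shnol. On the behavior of the eigenfunctions of Schr\"odinger's equation. \emph{Mat. Sb.} \textbf{42} (1957), 273--286.

\bibitem{Sj} J.~Sj\"ostrand. Wiener type algebras of pseudodifferential operators. \emph{S\'eminaire \'Equations aux D\'eriv\'ees Partielles} 1994--1995, Exp.~IV, \'Ecole Polytechnique.

\bibitem{Sp} M.~Speckbacher. How large are the gaps in phase space? arXiv:2502.04150, 2025.

\bibitem{ST} J.-O.~Str\"omberg and A.~Torchinsky. \emph{Weighted Hardy spaces}. Berlin: Springer, 1989.

\bibitem{Tr1} H.~Triebel. \emph{Theory of function spaces}. Basel: Birkh\"auser, 1983.

\bibitem{Tr2} H.~Triebel. \emph{Theory of function spaces II}. Basel: Birkh\"auser, 1992.

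\bibitem{U} T.~Ullrich. Continuous characterizations of Besov--Lizorkin--Triebel spaces and new interpretations as coorbits. \emph{J. Funct. Spaces Appl.} \textbf{2012} (2012).

\end{thebibliography}

\end{document}
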